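# Catalyzation of supersolidity at vanishing doping in binary dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second component can turn an unmodulated dipolar condensate into a supersolid. This effect was found numerically, at finite doping, and attributed to a roton instability. We prove, for the three-dimensional extended Gross-Pitaevskii functional of a dilute mixture, that the critical doping can be exactly zero, even if neither component can be modulated on its own. The outcome is decided by the sign of one dressed coupling, which we give in closed form including quantum fluctuations. If it is negative, every ground state in a wide trap contains droplets of finite contrast at arbitrarily small doping, while the superfluid fraction of the host tends to one. If it is positive, a uniform condensate remains the ground state up to a finite doping. The droplets do not require a roton instability.

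---

A supersolid flows without friction although its density is spontaneously modulated. Dipolar condensates realize this state [1] when quantum fluctuations arrest a mean-field collapse [2]. With a single component, the dipolar length must exceed the scattering length, and the droplets stay coherent only in a narrow window of interactions.

Dipolar mixtures, now available with tunable interactions [3], are less restrictive. They form self-bound droplets, even where the separate components do not [4,5]. Scheiermann *et al.* [6] found numerically that a small admixture of a miscible component catalyzes supersolidity. They explained this with a scalar model, in which the local polarization raises the effective dipolar strength until a roton softens. Other studies have addressed immiscible supersolids [7], non-dipolar admixtures [8], and the excitations and hydrodynamics of two-fluid supersolids [9]. To our knowledge, none establishes whether catalyzation needs a minimal doping, or gives its exact condition.

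Several results bear on this question. The mean-field stability of a homogeneous dipolar mixture is fixed by a determinant of coupling constants [10]. For non-dipolar mixtures, He *et al.* [11] found a liquid-gas coexistence that ends at zero minority density. Impurities can also localize collectively in a non-dipolar condensate [12]. Peña Ardila and Pohl [13] suggested that impurities might seed structures in a dipolar condensate far from its roton instability.

In this Letter, we prove that catalyzation needs no minimal doping, and we determine when this happens. We consider two contact-dominated components, for which the scalar model predicts no effect at small doping. The results concern global energy minimizers of the full three-dimensional functional, and hold uniformly in the thermodynamic limit. Complete proofs are given in the Supplemental Material.

***Model.—*** We consider a host ($\sigma=1$) and a dopant ($\sigma=2$) of equal mass $m$, with dipoles along $z$. The scattering lengths are $a_{\sigma\sigma'}$ and the dipolar lengths are $a^d_{\sigma\sigma'}=d_\sigma d_{\sigma'}$, with $d_\sigma\ge0$. In units of $4\pi\hbar^2/m$, the energy functional of Refs. [4–6] is

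$$
E=\int_\Lambda\Big[\kappa\sum_\sigma|\nabla\psi_\sigma|^2+V(n_1+n_2)+W(\mathbf n)+\tfrac12 M\,TM\Big].\tag{1}
$$

Here $\kappa=1/8\pi$, $\mathbf n=(n_1,n_2)$, $n_\sigma=|\psi_\sigma|^2$, and $M=\mathbf d\cdot\mathbf n$. The operator $T$ is the Fourier multiplier $3k_z^2/k^2$. Thus $0\le T\le3$, and away from the origin its kernel is $3(1-3\cos^2\theta)/4\pi r^3$. The local energy is

$$
W=\tfrac12\mathbf n\cdot A\mathbf n+\xi(\mathbf n),\qquad 
\xi=\frac{64}{15\sqrt\pi}\int_0^1du\sum_\pm\max(\lambda_\pm,0)^{5/2},\tag{2}
$$

with $A_{\sigma\sigma'}=a_{\sigma\sigma'}-a^d_{\sigma\sigma'}$. The term $\xi$ is the real part of the Lee-Huang-Yang (LHY) energy. The $\lambda_\pm$ are the eigenvalues of the matrix $\sqrt{n_\sigma n_{\sigma'}}\,\eta_{\sigma\sigma'}(u)$, where $\eta(u)=A+3u^2\mathbf d\mathbf d^{T}$.

The domain $\Lambda$ has $j$ free directions, periodic with length $L$, and a bounded cross-section $\Sigma$. In a *slab*, $j=2$ and $\Sigma$ is the interval $|z|\le H/2$. In a *tube*, $j=1$ and $\Sigma$ is a smooth connected domain of the $yz$ plane. The potential $V\ge0$ is smooth on $\Sigma$, for example harmonic. The walls carry Neumann conditions and may lie arbitrarily far outside the cloud. We call the trap *flat* if $V=0$ and $\Sigma$ is an interval or an ellipse. A uniform density then creates a uniform dipolar field.

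We fix $N_1/L^j$ and define the doping as $\nu=N_2/N_1$. Throughout we assume

$$
A_{11}>0,\qquad A_{22}>0,\qquad A_{12}<0,\qquad\det\eta(1)>0.\tag{3}
$$

The first two conditions say that both components have $\epsilon_{\rm dd}<1$. Each one alone then has a convex functional, and is unmodulated at any density. The last condition follows from the others if $a_{12}\ge0$.

Let $n^0$ be the ground-state density of the undoped host and $\bar n$ its maximum. Let $\varphi_2$ be the ground state of a single impurity in that host. We assume that the host is *dilute*, meaning that $\bar n a_{11}^3$ lies below a constant. This constant depends only on the ratios of the couplings, and is uniform on compact subsets of the range (3).

***Supersolidity at vanishing doping.—*** The Hessian of $W$ at $\mathbf n=(n,0)$ defines dressed couplings. With $\zeta=16\sqrt{n/\pi}$, they are

$$
\begin{aligned}
\tilde a_{11}&=A_{11}+\zeta\int_0^1du\;\eta_{11}^{5/2},\\
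\tilde a_{12}&=A_{12}+\zeta\int_0^1du\;\eta_{11}^{1/2}\eta_{12}^2,\\
\tilde a_{22}&=A_{22}+\frac\zeta3\int_0^1du\;\frac{\eta_{12}^2}{\eta_{11}^{1/2}}\Big(4\eta_{22}-\frac{\eta_{12}^2}{\eta_{11}}\Big).
\end{aligned}\tag{4}
$$

Catalyzation is controlled by the combination

$$
a_*(n)=\tilde a_{22}-\tilde a_{12}^2/\tilde a_{11}.\tag{5}
$$

We consider two situations.

**(B1) Wide trap.** We have $a_*(n_c)<0$ for some density $n_c$. On some ball of radius $1/\varepsilon$, both $n^0/n_c$ and $\varphi_2^2/\varphi_2^2(\text{center})$ differ from 1 by less than $\varepsilon$. Here $\varepsilon$ is a small constant fixed by the couplings and $n_c$. The condition on the ball holds with $n_c=\bar n$ in every large flat trap. If $d_2\le d_1$, it also holds in every harmonic slab with a low enough frequency and distant walls.

**(B2) Arbitrary trap.** We have $\det A<0$, and the gas parameter is small enough at fixed trap and fixed products $N_1a_{\sigma\sigma'}/L^j$ and $N_1a^d_{\sigma\sigma'}/L^j$. This includes harmonic tubes of any frequencies.

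We measure superfluidity by the response to a phase twist along a free direction $\mathbf e$,

$$
f_s^{(1)}=\min_{\vartheta\ \rm periodic}\frac1{N_1}\int n_1|\mathbf e+\nabla\vartheta|^2 .\tag{6}
$$

Leggett's estimate [14], used in Ref. [6], is an upper bound on Eq. (6). A lower bound on $f_s^{(1)}$ therefore applies to both.

**Theorem 1.** *Assume (B1) or (B2). There are positive constants $N_c,\nu_0,c,C$, independent of $L$, such that every ground state with $N_2\ge N_c$ and $\nu\le\nu_0$ has the following properties.*

*(a) At least $cN_2$ dopant atoms lie in droplets, where $n_2\ge c$ and $n_1\ge n^0+c$. As $\nu\to0$, the contrast along the free directions through a droplet tends to 1 for the dopant, and stays above $c$ for the host.*

*(b) The host is superfluid, with $f_s^{(1)}\ge1-C\nu$.*

*(c) In a slab, the Fourier components of $M$ with in-plane wave numbers $c\le k\le C$ contribute at least $cN_2$ to $\int M^2$.*

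*Moreover, in a flat slab the uniform mixture is linearly stable for $\nu\le\nu_0$.*

Lowering the doping thus reduces the volume occupied by the droplets, but not their amplitude. Property (c) shows that the modulation is extensive and has a finite length scale, so it is not a mere phase separation. We may also choose $L$ such that $N_2=N_c$ and repeat the ground state periodically. This gives, for every $\nu\le\nu_0$, an exactly periodic supersolid solution with lower energy than any unmodulated state.

The conditions of Theorem 1 are sharp in the following sense.

**Theorem 2.** *(a) If $\det A\ge0$, the ground state is unique up to constant phases and unmodulated, for every trap, density and doping.*

*(b) If $a_*(\bar n)>0$, there is a $\nu_0>0$ such that the uniform mixture is the ground state for $\nu\le\nu_0$ in flat traps of every size.*

For wide flat traps, the critical doping is hence zero if $a_*(\bar n)<0$, and positive if $a_*(\bar n)>0$. In an arbitrary trap, (B2) and Theorem 2(a) fix the threshold to leading order in the gas parameter:

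$$
a_{12}<a_{12}^d-\sqrt{(a_{11}-a_{11}^d)(a_{22}-a_{22}^d)}.\tag{7}
$$

For dysprosium with $a^d_{11}=130.8\,a_0$, $d_2=0.9\,d_1$ and $a_{11}=a_{22}=140\,a_0$, Eq. (7) gives $a_{12}<100\,a_0$. The correction of order $\sqrt{\bar n}$ contained in Eq. (4) lowers this value, and is not small at typical experimental densities.

***Dressed coupling and nucleation without a roton.—*** The scalar model of Ref. [6] gives the modulation the same polarization $P=n_2/n_1$ as the background. Its effective lengths obey

$$
a_{\rm eff}-a^d_{\rm eff}=\frac{A_{11}+2PA_{12}+P^2A_{22}}{(1+P)^2}.\tag{8}
$$

This is positive for small $P$, so the model has $\epsilon_{\rm dd}(P)<1$ and no instability.

The dopant can instead gather in a few places and draw in as many host atoms as it needs. A density change $s\mathbf v$ with $\mathbf v=(v_1,1)$ costs the local energy $s^2\,\mathbf v\cdot\tilde a\mathbf v/2$. The optimal choice $v_1=-\tilde a_{12}/\tilde a_{11}$ gives $s^2a_*/2$. The second term of Eq. (5) is the familiar attraction induced by a compressible host [15]. Without the LHY terms, $a_*=0$ is the stability boundary of Ref. [10]. With them, it is the dipolar counterpart of the end point found in Ref. [11].

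For $a_*<0$, a needle along $z$ gains local energy at little kinetic or dipolar cost. Its binding energy does not depend on the doping. A weak periodic modulation of the dilute dopant, by contrast, has a kinetic stiffness proportional to $1/\nu$. The uniform mixture is therefore metastable, and the droplets have to nucleate.

It remains to exclude that the ground state empties the host along thin walls. Such walls would block the flow while occupying almost no volume. We rule them out by comparing the doped and undoped equations locally, which gives a pointwise lower bound on $n_1$.

***Conclusions.—*** Within extended Gross-Pitaevskii theory, an arbitrarily small doping can produce a modulated and superfluid ground state. The host need not be near a roton instability, neither component need be dipole-dominated, and the dopant may be non-dipolar. The effect occupies a range of $a_{12}$ bounded by Eq. (5), with no further tuning needed for superfluidity.

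Our results have definite limits. We have not proved long-range periodic order of the infinite ground state, nor bounded the superfluid fraction of the dopant. We have not evaluated the constant in the diluteness condition. Hosts with $\epsilon_{\rm dd}>1$ that are kept unmodulated by tight confinement, as in the simulations of Ref. [6], lie outside Eq. (3). Their behavior at vanishing doping, and the dynamics of nucleation, are natural next questions.

---

## SUPPLEMENTAL MATERIAL

We first collect the properties of the local energy. We then construct a bound cluster, prove Theorem 1, and finally prove Theorem 2. The constants $c,C>0$ may change from line to line, but never depend on $L$ or $\nu$.

We use three standard estimates [16]:

- $T$ is bounded on $L^p$ for $1<p<\infty$.
- The Neumann heat kernel has a Gaussian upper bound.
- Positive solutions of a Schrödinger equation with a potential in $L^p$, $p>3/2$, obey Hölder and Harnack estimates up to a Neumann boundary.

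Minimizers of Eq. (1) exist because $W$ is bounded below and $H^1(\Lambda)$ embeds compactly in $L^5$. Elliptic regularity makes them bounded for each $L$. Up to constant phases they are positive.

## I. Properties of the local energy

### A. Regularity and dressed couplings

Write $\xi_u=\sum_\pm\max(\lambda_\pm,0)^{5/2}$. If $\det\eta(u)\ge0$, then

$$
\xi_u=\operatorname{Tr}Z(\mathbf n)^{5/2},\qquad Z(\mathbf n)=\eta^{1/2}\operatorname{diag}(n_1,n_2)\,\eta^{1/2}.
$$

Since $Z$ is linear in $\mathbf n$, this is a convex $C^2$ function.

If $\det\eta(u)<0$, only $\lambda=\lambda_+$ contributes. Set $X=\eta_{11}n_1$, $Y=\eta_{12}^2n_2/\eta_{11}$ and $\rho=\eta_{11}\eta_{22}/\eta_{12}^2\in(0,1)$. Then

$$
2\lambda=X+\rho Y+\sqrt Q,\qquad Q=(X+\rho Y)^2+4(1-\rho)XY,\tag{S1}
$$

which is smooth on the closed quadrant away from the origin.

In both cases $\lambda_+\ge\max(\eta_{11}n_1,\eta_{22}n_2)$. Hence $\xi$ is $C^2$ and homogeneous of degree $5/2$, with

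$$
\xi\ge c|\mathbf n|^{5/2},\qquad|\operatorname{Hess}\xi|\le C|\mathbf n|^{1/2}.\tag{S2}
$$

For small $n_2$ we have $\lambda_-=O(n_2)$ and, with $g=\eta_{12}^2/\eta_{11}$,

$$
\lambda_+=\eta_{11}n_1+gn_2+\frac{g(\eta_{22}-g)n_2^2}{\eta_{11}n_1}+O(n_2^3).
$$

Expanding $\lambda_+^{5/2}$ to second order gives Eq. (4).

### B. Distance from the tangent plane

For $0\le n^0\le\bar n$, write $\mathbf n=(n^0,0)+\boldsymbol\delta$, so that $\delta_2=n_2\ge0$. Define

$$
\Omega=W(\mathbf n)-W(n^0,0)-\boldsymbol\delta\cdot\nabla W(n^0,0),\qquad
\Omega'=\boldsymbol\delta\cdot[\nabla W(\mathbf n)-\nabla W(n^0,0)].
$$

The LHY parts of $\Omega$ and $\Omega'$ are both at least $c|\boldsymbol\delta|^{5/2}-C\sqrt{\bar n}\,|\boldsymbol\delta|^2$. To see this, fix a large number $K$. For $|\boldsymbol\delta|\ge Kn^0$, the terms $\xi(\mathbf n)$ and $\mathbf n\cdot\nabla\xi=\frac52\xi$ dominate the others, which are $O(n^0|\boldsymbol\delta|^{3/2})$. For $|\boldsymbol\delta|\le Kn^0$, the claim follows from the Hessian bound in Eq. (S2).

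The mean-field parts are $\frac12\boldsymbol\delta\cdot A\boldsymbol\delta$ and $\boldsymbol\delta\cdot A\boldsymbol\delta$. For a dilute host, Eq. (3) then gives, with $\beta=A_{22}/4|A_{12}|$,

$$
\Omega,\ \Omega'\ge c|\boldsymbol\delta|^2\qquad\text{if }\delta_1\le\beta n_2,\tag{S3}
$$

$$
\Omega\ge c|\boldsymbol\delta|^2-C\min(n_2,n_2^2),\tag{S4}
$$

$$
\Omega+\tfrac32(\mathbf d\cdot\boldsymbol\delta)^2\ge c|\boldsymbol\delta|^2.\tag{S5}
$$

Equation (S3) uses $A_{12}<0$. Equation (S4) uses $A_{11}>0$ and $Cn_2^2-cn_2^{5/2}\le C'\min(n_2,n_2^2)$. Equation (S5) uses the positivity of $\eta(1)$.

### C. Monotonicity of the curvature

*Suppose that $A_{12}^2\le\frac{14}{13}A_{11}A_{22}$, and that $\mathbf n$ and $\boldsymbol\delta$ have non-negative entries. Then the second derivative of $t\mapsto\xi(\mathbf n+t\boldsymbol\delta)$ is non-decreasing for $t\ge0$.*

We prove this for each $u$. If $\det\eta\ge0$, the first derivative is $\frac52\operatorname{Tr}\{[Z(\mathbf n)+tZ(\boldsymbol\delta)]^{3/2}Z(\boldsymbol\delta)\}$. It is convex in $t$, because $x^{3/2}$ is operator convex [17] and $Z(\boldsymbol\delta)$ is positive semidefinite.

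If $\det\eta<0$, then $\eta_{12}<0$, since $0\le\eta_{12}\le3u^2d_1d_2$ would give $\det\eta>0$. Hence $|\eta_{12}|\le|A_{12}|$ and $\rho\ge13/14$. Let primes denote $t$ derivatives. The quantity $D=XY'-YX'$ is constant, and Eq. (S1) gives

$$
\lambda''=-2(1-\rho)D^2Q^{-3/2}.
$$

Since $Q'\ge0$, we have $\lambda'''\ge0$.

Equation (S1) also gives $\partial_X\lambda\ge1$ and $\partial_Y\lambda\ge\rho$, and shows that $X$, $\rho Y$ and $\lambda$ are at most $\sqrt Q$. Therefore $|D|\le\sqrt Q\,\lambda'/\rho$, and

$$
\lambda|\lambda''|\le\frac{2(1-\rho)}{\rho^2}\lambda'^2\le\frac{28}{169}\lambda'^2\le\frac16\lambda'^2 .
$$

It follows that $(\lambda^{5/2})'''\ge\frac{15}{8}\lambda^{-1/2}\lambda'(\lambda'^2+6\lambda\lambda'')\ge0$.

## II. Energy of the doped condensate

### A. An exact identity

The undoped functional is convex in $n_1$. Its minimizer $\varphi_1=\sqrt{n^0}$, of energy $E_0$, is therefore unique and independent of the free coordinates. Define

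$$
U^0_\sigma=V+\partial_\sigma W(n^0,0)+d_\sigma d_1Tn^0,\qquad h^0_\sigma=-\kappa\Delta+U^0_\sigma .
$$

The ground state of $h_\sigma^0$ is $\varphi_\sigma$, with eigenvalue $\mu^0_\sigma$. Both $\varphi_\sigma$ are bounded above and below on the closure of $\Sigma$.

With $\delta M=\mathbf d\cdot\boldsymbol\delta$, we set

$$
G=\sum_\sigma q_\sigma+\int\Omega+\frac12\int\delta M\,T\delta M,\tag{S6}
$$

$$
q_\sigma=\langle\psi_\sigma,(h^0_\sigma-\mu^0_\sigma)\psi_\sigma\rangle=\kappa\int\varphi_\sigma^2\,|\nabla(\psi_\sigma/\varphi_\sigma)|^2\ge0 .
$$

Expanding Eq. (1) around $(n^0,0)$ gives $G=E-E_0-\mu_2^0N_2$ whenever $\int n_1=N_1$.

### B. A bound cluster

Take a point $\mathbf r_0$ and a smooth cutoff $0\le\chi\le1$ supported near it. Put $w_\sigma=\varphi_\sigma^2/\varphi_\sigma^2(\mathbf r_0)$, and consider

$$
n_1=n^0+sv_1\chi^2w_1,\qquad n_2=s\chi^2w_2,\qquad v_1>0 .
$$

For $p>0$ we have $|\nabla\sqrt{1+p\chi^2}|^2\le p|\nabla\chi|^2$. Hence

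$$
q_1+q_2\le s\kappa\int(v_1w_1+w_2)|\nabla\chi|^2.\tag{S7}
$$

We claim that $\chi$, $v_1$ and $s_0$ can be chosen such that $G\le-c$ for all $s\in[s_0,2s_0]$, when the free directions are infinite.

*Case (B1).* Take $v_1=-\tilde a_{12}/\tilde a_{11}$ at density $n_c$. This is positive, because $a_*<0$ keeps $|\tilde a_{12}|$ away from zero and $\tilde a_{12}\le O(\sqrt{\bar n})$. Choose $s_0$ so small that $\Omega\le\frac14a_*s^2\chi^4$ for $n^0=n_c$, $\boldsymbol\delta=s\chi^2\mathbf v$ and $s\le2s_0$. For $\varepsilon\to0$ at fixed $\chi$,

$$
G\le s\kappa(1+v_1)\int|\nabla\chi|^2+\frac{a_*s^2}4\int\chi^4+\frac{s^2(\mathbf d\cdot\mathbf v)^2}2\int\chi^2T\chi^2+o(1).
$$

With $\mathbf r_0$ as the origin, take $\chi=\chi_0(x/\ell,y/\ell,z/\ell^2)$. Relative to $\int\chi^4$, the first term is $O(\ell^{-2})$. In rescaled variables the multiplier of $T$ is $3k_z^2/[k_z^2+\ell^2(k_x^2+k_y^2)]$, so the third term is relatively small by dominated convergence. Choosing $\ell$ large and then $\varepsilon$ small proves the claim.

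*Case (B2).* Multiply all scattering and dipolar lengths by $\alpha$, and divide the densities by $\alpha$. Then $\alpha E$ is the original functional with $\xi$ replaced by $\alpha\xi$, and the gas parameter is of order $\alpha^2$. As $\alpha\to0$, elliptic estimates on $\Sigma$ and uniqueness show that the $\varphi_\sigma$ converge uniformly to their positive mean-field limits.

Since $\det A<0$ and $A_{12}<0$, there is a $v_1>0$ with $\mathbf v\cdot A\mathbf v<0$. Take an interior point $\mathbf r_0$ and $\chi=\chi_0(x/\ell^2,y/\ell^2,z/\ell)$ with small $\ell$. Then $w_\sigma$ is close to 1 on the support of $\chi$, and the dipolar term is relatively small as before. The terms of order $s^2$ in $G$ thus have a negative sum. For large $s_0$ they outweigh Eq. (S7), which is linear in $s$. Finally, a small $\alpha$ makes the LHY part negligible.

### C. Many clusters

Let $N_c=s_0\int\chi^2w_2$. For $N_2\ge N_c$, use $J=\lfloor N_2/N_c\rfloor$ clusters of amplitude $s=s_0N_2/JN_c\in[s_0,2s_0)$. They contain exactly $N_2$ dopant atoms.

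Place them on a regular array with spacing at least $c\nu^{-1/j}$. Their mutual dipolar energy, including periodic images, is $O(\nu^{3/j})$ per cluster. To restore the number of host atoms, multiply $n_1$ by a factor $1-O(\nu)$. This changes $G$ by $O(\nu J+\nu^2|\Lambda|)=O(\nu N_2)$.

For small $\nu$, every ground state therefore satisfies

$$
G\le-bN_2,\tag{S8}
$$

with $b>0$ independent of $L$ and $\nu$.

### D. Traps that satisfy (B1)

In a flat trap both $\varphi_\sigma$ are constant, so only a large cross-section is needed.

Consider next a harmonic slab with $d_2\le d_1$. Let the frequency tend to zero and $H\to\infty$ at fixed $\bar n$. On functions of $z$ alone $T=3$, so that

$$
U_\sigma^0=V+F_\sigma(n^0),\qquad F_\sigma(n)=\partial_\sigma W(n,0)+3d_\sigma d_1n .
$$

By uniqueness and monotone rearrangement, $\varphi_1$ is even and has its maximum at $z=0$. The equation at that point gives $\mu_1^0\ge F_1(\bar n)$. Since $F_1$ is increasing, a wide trial function gives $\mu_1^0\le F_1(\bar n)+o(1)$. Continuous dependence for the initial-value problem at $z=0$ then shows that $n^0\to\bar n$ locally uniformly.

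For a dilute host, $F_2-F_1$ decreases on $[0,\bar n]$, because $\eta_{12}(1)<\eta_{11}(1)$. Hence $\mu_2^0\ge\mu_1^0+(F_2-F_1)(\bar n)=F_2(\bar n)+o(1)$. A wide trial function gives the opposite inequality. The equation for the even function $\varphi_2$ then shows that $\varphi_2/\varphi_2(0)\to1$ locally uniformly.

## III. Droplets and superfluidity

### A. Existence of droplets

Equations (S4), (S6) and (S8) give

$$
q_1+q_2+\int|\boldsymbol\delta|^2\le CN_2.\tag{S9}
$$

They also give $\int\Omega\le-bN_2$. By Eqs. (S3) and (S4),

$$
bN_2\le C\int_{\delta_1>\beta n_2}\min(n_2,n_2^2).
$$

The points with $n_2<p$ contribute at most $CpN_2$. Taking $p=b/2C$, we find at least $cN_2$ dopant atoms in the region where $n_2\ge p$ and $\delta_1\ge\beta p$. This is the first statement of Theorem 1(a).

### B. Uniform upper bound on the density

The ground state solves $h_\sigma\psi_\sigma=\mu_\sigma\psi_\sigma$, where

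$$
h_\sigma=-\kappa\Delta+U_\sigma,\qquad U_\sigma=V+\partial_\sigma W(\mathbf n)+d_\sigma TM .
$$

Since $\psi_\sigma>0$, $\mu_\sigma$ is the lowest eigenvalue of $h_\sigma$. We have $|U_\sigma-U_\sigma^0|\le C(|\boldsymbol\delta|+|\boldsymbol\delta|^{3/2}+|T\delta M|)$. By Eq. (S9), the spatial average of this is $O(\sqrt\nu)$. Using $\varphi_\sigma$ as a trial function gives

$$
\mu_\sigma\le\mu_\sigma^0+C\sqrt\nu.\tag{S10}
$$

Let $n_t=n_1+n_2$ and $S=\max(1,\sup n_t)$. Equation (S2) and Young's inequality yield

$$
\tfrac\kappa2\Delta n_t\ge\sum_\sigma n_\sigma(U_\sigma-\mu_\sigma)\ge cn_t^{5/2}-C-C|TM|^{5/3}.
$$

For every $\Gamma\ge1$, it follows that

$$
(\Gamma-\tfrac\kappa2\Delta)\,n_t\le C\big(\Gamma^{5/3}+|TM|^{5/3}\big).
$$

The $r^{-3}$ tail of $T$ is integrable in a slab or a tube. Hence $\|TM\|_{L^5(B)}\le CS$ on every unit ball $B$. The heat-kernel bound gives

$$
\|(\Gamma-\tfrac\kappa2\Delta)^{-1}f\|_\infty\le C\Gamma^{-1/2}\sup_B\|f\|_{L^3(B)} .
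$$

Therefore $S\le C\Gamma^{2/3}+C\Gamma^{-1/2}S^{5/3}$. The choice $\Gamma=S^{7/5}$ gives $S\le CS^{29/30}$, and so $S\le C$.

The potentials $U_\sigma$ are now bounded in $L^5$ on unit balls, which also bounds $\mu_\sigma$ from below. The Hölder and Harnack estimates thus hold with uniform constants. Using $\psi_1$ as a trial function for $h_1^0$, we also obtain the converse of Eq. (S10) for the host:

$$
|\mu_1-\mu_1^0|\le C\sqrt\nu.\tag{S11}
$$

The average of $|\boldsymbol\delta|^2$ over the free directions is a uniformly Hölder function on $\Sigma$, with integral $O(\nu)$. It therefore tends to zero uniformly as $\nu\to0$. Every free line or plane through a droplet hence also contains points where $\boldsymbol\delta\to0$. This proves the statement on the contrasts.

### C. Uniform lower bound on the host density

We use a localized form of the Brezis-Oswald comparison of two solutions [18]. Let $\chi$ now be a smooth cutoff of width $R\ge2$ in the free directions only, centered anywhere. Since $N_2\ge N_c$, we have $L\gg R$ for small $\nu$.

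The equation for $\psi_\sigma$ gives $\langle\chi\psi_\sigma,(h_\sigma-\mu_\sigma)\chi\psi_\sigma\rangle=\kappa\int|\nabla\chi|^2n_\sigma$. Subtracting $\langle\chi\psi_\sigma,(h^0_\sigma-\mu^0_\sigma)\chi\psi_\sigma\rangle\ge0$, we find

$$
\int\chi^2n_\sigma\,(U_\sigma-\mu_\sigma-U^0_\sigma+\mu^0_\sigma)\le\kappa\int|\nabla\chi|^2n_\sigma .
$$

Exchanging the roles of the doped and the undoped host gives

$$
-\int\chi^2n^0\,(U_1-\mu_1-U_1^0+\mu_1^0)\le\kappa\int|\nabla\chi|^2n^0 .
$$

We add these three inequalities and use Eqs. (S10) and (S11), together with $\delta_2\ge0$. The result is

$$
\int\chi^2(\Omega'+\delta M\,T\delta M)\le C(\sqrt\nu+R^{-2})\int\chi^2 .
$$

The kernel of the commutator $[\chi,T]$ is bounded by $Cr^{-3}\min(1,r/R)$. Integrating it over the slab or tube gives $|[\chi,T]\delta M|\le CR^{-1}\ln R$. Since $\int\chi\delta M\,T(\chi\delta M)\ge0$, we conclude that

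$$
\int\chi^2\,\Omega'\le C\big(\sqrt\nu+R^{-1}\ln R\big)\int\chi^2.\tag{S12}
$$

Suppose that $n_1\le n^0/2$ on the whole support of $\chi$. Then $\Omega'\ge c(\min n^0)^2$ there, by Eq. (S3). This contradicts Eq. (S12) for a fixed large $R$ and small $\nu$.

Every window of width $R$ thus contains a point with $n_1>\frac12\min n^0$. Harnack's inequality then gives $n_1\ge c$ throughout $\Lambda$.

### D. Superfluid fraction

The field $n^0\mathbf e$ is divergence-free and tangent to the walls. For every periodic $\vartheta$, the Cauchy-Schwarz inequality gives

$$
N_1^2=\Big[\int n^0\,\mathbf e\cdot(\mathbf e+\nabla\vartheta)\Big]^2\le\int n_1|\mathbf e+\nabla\vartheta|^2\int\frac{(n^0)^2}{n_1}.
$$

Because $\int\delta_1=0$, the last integral equals $N_1+\int\delta_1^2/n_1$. By Eq. (S9) and $n_1\ge c$, it is at most $N_1(1+C\nu)$. This proves Theorem 1(b).

## IV. Wave numbers and absence of a roton instability

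In a slab, at in-plane wave number $k$, we have $T=3-K_k$. The operator $K_k$ has the kernel $\frac{3k}2e^{-k|z-z'|}$, and hence

$$
0\le K_k\le3\min(1,kH/2).\tag{S13}
$$

Normalize the Fourier components so that $\sum_{\mathbf k}\|\delta M_{\mathbf k}\|^2=\int\delta M^2$. Equations (S5), (S6), (S8) and (S13) give

$$
\sum_{\mathbf k}\min(1,kH/2)\,\|\delta M_{\mathbf k}\|^2\ge\tfrac23bN_2.\tag{S14}
$$

Each $q_\sigma$ bounds the in-plane kinetic energy of component $\sigma$, and the densities are bounded. Equation (S9) therefore gives $\sum_{\mathbf k}(1+k^2)\|\delta M_{\mathbf k}\|^2\le CN_2$.

The modes with $k<k_1$ thus contribute at most $Ck_1N_2$ to Eq. (S14), and those with $k>k_2$ at most $CN_2/k_2^2$. Taking $k_1$ small and $k_2$ large proves Theorem 1(c), since $\delta M_{\mathbf k}=M_{\mathbf k}$ for $\mathbf k\ne0$.

Consider now the uniform mixture $(n_1,n_2)=(\bar n,\nu\bar n)$ in a flat slab. Phase fluctuations have non-negative energy. For a density fluctuation $\mathbf f(z)$ of wave number $k$, the second variation of $E$ is at least

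$$
\int dz\Big[\frac{\kappa k^2}2\sum_\sigma\frac{|f_\sigma|^2}{n_\sigma}+\mathbf f^\dagger\big(\operatorname{Hess}W+3\max(0,1-kH/2)\,\mathbf d\mathbf d^T\big)\mathbf f\Big].
$$

For a dilute host and small $\nu$, the matrix $\operatorname{Hess}W+3\mathbf d\mathbf d^T$ is close to $\eta(1)$, and so is positive definite. The expression is then positive for $k\le k_0$, with $k_0$ independent of $\nu$.

For $k\ge k_0$, the coefficient of $|f_1|^2$ is at least $c$, and the mixed coefficient is bounded. The coefficient of $|f_2|^2$ is at least $\kappa k_0^2/2\nu\bar n-C$. The expression is hence positive for small $\nu$, which completes the proof of Theorem 1.

## V. Absence of catalyzation

If $\det A\ge0$, then $\eta(u)$ is positive semidefinite for all $u$, and $W$ is convex by Sec. I A. The dipolar term is convex because $T\ge0$. The kinetic energy is convex in the densities, and strictly so for positive densities at fixed atom numbers [19]. The minimizing densities are therefore unique, and invariant along the free directions. This proves Theorem 2(a).

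In a flat trap, the uniform mixture $\bar{\mathbf n}_\nu=(\bar n,\nu\bar n)$ is stationary. Let $\Omega_\nu$ be the difference between $W$ and its tangent plane at $\bar{\mathbf n}_\nu$. At fixed atom numbers, the expansion that led to Eq. (S6) gives

$$
E-E_{\rm uniform}\ge\int\Omega_\nu(\mathbf n).
$$

It suffices to show that $\Omega_\nu>0$ for $\mathbf n\ne\bar{\mathbf n}_\nu$.

If $a_*(\bar n)>0$, then $\tilde a$ is positive definite. Since $\tilde a=A+O(\sqrt{\bar n})$, a dilute host then satisfies the hypothesis of Sec. I C. Write $\boldsymbol\delta=\mathbf n-\bar{\mathbf n}_0$. For $\delta_1\ge0$, Sec. I C gives $\Omega_0\ge\frac12\boldsymbol\delta\cdot\tilde a\boldsymbol\delta$. For $\delta_1\le0$, Eq. (S3) applies. Thus $\Omega_0\ge c|\boldsymbol\delta|^2$ on the whole quadrant.

By continuity, $W$ is strictly convex in a fixed neighborhood of $\bar{\mathbf n}_0$. For small $\nu$, this gives the claim inside that neighborhood. Outside it, we use that $\Omega_\nu-\Omega_0$ is affine with coefficients $O(\nu)$:

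$$
\Omega_\nu\ge c|\boldsymbol\delta|^2-C\nu(1+|\boldsymbol\delta|)>0 .
$$

None of these constants depends on the size of the trap. This proves Theorem 2(b).
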